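\documentclass[10pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\nep}{n_\eps}
\newcommand{\cep}{c_\eps}
\newcommand{\uep}{\uu_\eps}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\MM}{\mathcal{M}}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Existence and weak-strong uniqueness for a three-dimensional parabolic-elliptic Keller--Segel--Navier--Stokes system with arbitrary superlinear degradation}
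\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle
\begin{abstract}
\noindent\textbf{Abstract.} This paper deals with the system
\[
\left\{\begin{array}{l}
n_t+\uu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n),\\
0=\Delta c-c+n,\\
\uu_t+(\uu\cdot\nabla)\uu=\Delta\uu+\nabla P+n\nabla\phi,\qquad\nabla\cdot\uu=0
\end{array}\right.
\]
in smoothly bounded three-dimensional domains, where $f(0)\ge0$ and $f(s)\le\lambda-\mu s^\gamma$. The known estimates control the energy of the fluid only if $\gamma\ge\frac43$. We show that there is no such threshold. For every $\gamma>1$ and all initial data in $L^1\times L^2$ there is a global generalized solution with a Leray--Hopf velocity field and with $\nabla c\in L^p$ for all $p<\frac{4\gamma}{\gamma+1}$. The first equation holds in the sense of distributions up to a nonnegative sink measure, which vanishes wherever $n$ is square integrable. We also prove that every such solution agrees with the classical solution for as long as the latter exists.
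\end{abstract}

\section{Introduction}
We are concerned with the Keller--Segel--Navier--Stokes system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
n_t+\uu\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c)+f(n),&x\in\Omega,\ t>0,\\
0=\Delta c-c+n,&x\in\Omega,\ t>0,\\
\uu_t+(\uu\cdot\nabla)\uu=\Delta\uu+\nabla P+n\nabla\phi,&x\in\Omega,\ t>0,\\
\nabla\cdot\uu=0,&x\in\Omega,\ t>0,\\
\partial_\nu n=\partial_\nu c=0,\quad\uu=0,&x\in\partial\Omega,\ t>0,\\
n(x,0)=n_0(x),\quad\uu(x,0)=\uu_0(x),&x\in\Omega,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^3$. If the degradation contained in $f$ is weak, solutions can blow up, and the available bounds do not even guarantee that the fluid keeps a finite energy. For planar domains, Ding and Lankeit \cite{DL} showed that any superlinear power in the degradation term suffices for global generalized solvability. We carry their solution framework over to the three-dimensional problem \eqref{sys}, which requires a new a priori estimate.\\

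\textbf{The system.} Cells of density $n$ move towards a signal of concentration $c$, which they secrete. They are carried by a fluid with velocity $\uu$ and pressure $P$, and they act on it through buoyancy in the potential $\phi$. The function $f$ describes reproduction and death, the model case being $f(s)=rs-\mu s^\gamma$. The elliptic equation expresses that the signal spreads much faster than the cells and the fluid move. This simplification is common in the study of chemotaxis in flows \cite{KR,Hu,LZ}.

Without fluid, global weak solutions exist for $\gamma=2$ \cite{TW}, and very weak ones for $\gamma>\frac53$ \cite{W08}. For $\gamma<\frac76$ some radial solutions blow up in finite time \cite{W18}. Blow-up also occurs in the presence of a Navier--Stokes fluid: Li and Zhou \cite{LZ} constructed exploding solutions of the undamped parabolic-elliptic system in $\R^3$. For weak degradation one therefore has to look for solutions which can pass through singularities.

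This has mainly been done for the variant of \eqref{sys} with a parabolic signal equation. In the fluid-free case, Winkler \cite{W23} obtained generalized solutions under any superlinear degradation. All $\gamma>1$ are also admissible for a three-dimensional Stokes fluid \cite{WWX} and for a two-dimensional Navier--Stokes fluid \cite{DL}. For the three-dimensional Navier--Stokes equations, global solutions were found for $\gamma=2$ in \cite{W19}, and Tian and Xiang \cite{TX} lowered the exponent to $\frac43$.

The number $\frac43$ is an obstacle for both forms of the signal equation. Integrating the first equation bounds $n$ in $L^\infty_tL^1_x\cap L^\gamma_{t,x}$. The energy estimate for the fluid needs $n\nabla\phi\in L^2_tW^{-1,2}_x$, and this follows from these bounds only if $\gamma\ge\frac43$. In \eqref{sys} they give $\nabla c\in L^{3\gamma/2}_{t,x}$, which reaches $L^2$ at the same exponent. To our knowledge, it has been open whether a three-dimensional Keller--Segel--Navier--Stokes system with linear diffusion and unsaturated taxis admits global large-data solutions when $1<\gamma<\frac43$. We answer this question for \eqref{sys}.

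We assume that
\begin{equation}\label{f}
f\in C^1([0,\infty)),\qquad f(0)\ge0,\qquad f(s)\le\lambda-\mu s^\gamma\quad\text{for all }s\ge0,
\end{equation}
with $\lambda\ge0$, $\mu>0$ and $\gamma>1$, which includes the model case, and that
\begin{equation}\label{init}
\phi\in W^{2,\infty}(\Omega),\qquad 0\le n_0\in L^1(\Omega),\qquad\uu_0\in L^2_\sigma(\Omega).
\end{equation}

\begin{theorem}\label{th1}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, and assume \eqref{f} with any $\gamma>1$ as well as \eqref{init}. Then \eqref{sys} has a global generalized solution $(n,c,\uu,\mm)$ in the sense of Definition~\ref{def3}. It satisfies
\begin{equation}\label{reg}
\left\{\begin{array}{l}
n\in L^\infty_{loc}([0,\infty);L^1(\Omega))\cap L^\gamma_{loc}(\Ombar\times[0,\infty)),\\[2pt]
c\in L^p_{loc}([0,\infty);W^{1,p}(\Omega))\quad\text{for all }p\in[1,\frac{4\gamma}{\gamma+1}),\\[2pt]
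\uu\in L^\infty_{loc}([0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}_{0,\sigma}(\Omega)).
\end{array}\right.
\end{equation}
\end{theorem}

Note that $\frac{4\gamma}{\gamma+1}>2$ precisely when $\gamma>1$. Because of this, the first equation can be posed in the sense of distributions, with a nonnegative measure $\mm$ recording any mass that is lost at singularities. This measure vanishes on every open set in which $n$ is square integrable (Lemma~\ref{lem:sink}), so $\mm=0$ if $\gamma\ge2$.

For concepts such as those in \cite{W23,DL}, one usually verifies that a generalized solution which happens to be smooth is classical. Our second result assumes no additional regularity of the generalized solution.

\begin{theorem}\label{th2}
Under the assumptions of Theorem~\ref{th1}, let $T>0$ and suppose that \eqref{sys} has a classical solution $(\bar n,\bar c,\bar\uu,\bar P)$ with $\bar n\ge0$ and
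\[
\bar n,\bar\uu\in C^{2,1}(\Ombar\times[0,T]),\qquad\bar c\in C^{2,0}(\Ombar\times[0,T]),\qquad\bar P\in C^{1,0}(\Ombar\times[0,T]).
\]
Then every global generalized solution with the same initial data satisfies $(n,c,\uu)=(\bar n,\bar c,\bar\uu)$ a.e.\ in $\Omega\times(0,T)$ and $\mm(\Ombar\times[0,T))=0$.
\end{theorem}

\begin{remark}
(i) The choice $\phi\equiv0$, $\uu_0=0$ gives the fluid-free problem. Even there, the bound for $\nabla c$ appears to be new for $\gamma<\frac53$. Applied from any positive time before blow-up, the two theorems continue the exploding solutions of \cite{W18} for all times.

(ii) The proof uses that the signal equation is elliptic. The fully parabolic problem with $\gamma<\frac43$ remains open. We also do not decide whether $\mm\neq0$ actually occurs, or whether the continuation past blow-up is unique.
\end{remark}

\section{The solution concept}
Let $\LL=-\Delta+1$ with homogeneous Neumann conditions, and let $\langle v,w\rangle=\io(\nabla v\cdot\nabla w+vw)$ be the scalar product of $W^{1,2}(\Omega)$. We abbreviate $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$ and $C^2_N=\{\xi\in C^2(\Ombar):\partial_\nu\xi=0\text{ on }\partial\Omega\}$. The spaces $L^2_\sigma(\Omega)$ and $W^{1,2}_{0,\sigma}(\Omega)$ are the closures of the compactly supported smooth solenoidal fields in $L^2$ and $W^{1,2}$.

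\begin{definition}\label{def1}
Functions $0\le n\in L^\infty_{loc}([0,\infty);L^1(\Omega))$ and $c\in L^2_{loc}([0,\infty);W^{1,2}(\Omega))$ solve the signal equation weakly if, for a.e.\ $t>0$,
\begin{equation}\label{wc}
\langle c,\xi\rangle=\io n\xi\qquad\text{for all }\xi\in C^1(\Ombar).
\end{equation}
\end{definition}

For $z\in L^1(\Omega)$ put $\|z\|_*=\sup\{\io|z||\xi|:\|\xi\|_{W^{1,2}}\le1\}$. By approximation, \eqref{wc} holds for Lipschitz functions, and thus for $|\xi|$ in place of $\xi$. Since $n\ge0$, a density argument shows that \eqref{wc} extends to all $\xi\in W^{1,2}(\Omega)$ and that
\begin{equation}\label{dual}
\|n\|_*\le\|c\|_{W^{1,2}},\qquad\io n|\uu|\le C\|c\|_{W^{1,2}}\|\nabla\uu\|_2\quad\text{for }\uu\in W^{1,2}_{0,\sigma}(\Omega).
\end{equation}
This gives a meaning to all integrals involving $n\uu$ below.

\begin{definition}\label{def2}
Let $n,c$ be as in Definition~\ref{def1}. A field $\uu$ with the regularity in \eqref{reg} is a Leray--Hopf solution of the fluid equation if
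\begin{equation}\label{wu}
-\int_0^\infty\!\!\io\uu\cdot\varphi_t-\io\uu_0\cdot\varphi(0)=\int_0^\infty\!\!\io\big\{(\uu\otimes\uu-\nabla\uu):\nabla\varphi+n\nabla\phi\cdot\varphi\big\}
\end{equation}
for all solenoidal $\varphi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$, and if
\begin{equation}\label{energy}
\frac12\|\uu(t)\|_2^2+\int_0^t\|\nabla\uu\|_2^2\le\frac12\|\uu_0\|_2^2+\int_0^t\!\!\io n\uu\cdot\nabla\phi\qquad\text{for a.e. }t>0.
\end{equation}
\end{definition}

We cannot expect $n\nabla c$ to be integrable. To interpret this term, we define
\[
\QQ(\xi;v,w)=\io\Big\{\frac12(\nabla v\cdot\nabla w+vw)\Delta\xi-\nabla v\cdot D^2\xi\,\nabla w\Big\},\qquad\QQ(\xi;w)=\QQ(\xi;w,w).
\]
If $\xi\in C^2_N$ and $w\in W^{2,2}(\Omega)$ with $\partial_\nu w=0$, two integrations by parts give
\begin{equation}\label{poh}
\io(\LL w)\nabla w\cdot\nabla\xi=\io\nabla w\cdot D^2\xi\,\nabla w+\frac12\io\nabla(|\nabla w|^2+w^2)\cdot\nabla\xi=-\QQ(\xi;w).
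\end{equation}
The right-hand side makes sense for every $w\in W^{1,2}(\Omega)$.

\begin{definition}\label{def3}
Let $n,c,\uu$ be as in Definitions~\ref{def1} and \ref{def2}, with
\[
f(n)\in L^1_{loc}(\Ombar\times[0,\infty))\quad\text{and}\quad\ln(n+1)\in L^2_{loc}([0,\infty);W^{1,2}(\Omega)),
\]
and let $\mm$ be a nonnegative Radon measure on $\Ombar\times[0,\infty)$. We call $(n,c,\uu,\mm)$ a global generalized solution of \eqref{sys} if the following two conditions hold.

(a) For all $\varphi\in C_0^{2,1}(\Ombar\times[0,\infty))$ with $\partial_\nu\varphi=0$,
\begin{equation}\label{wn}
-\int_0^\infty\!\!\io n\varphi_t-\io n_0\varphi(0)=\int_0^\infty\!\!\io\big\{n\Delta\varphi+n\uu\cdot\nabla\varphi+f(n)\varphi\big\}-\int_0^\infty\QQ(\varphi;c)-\int\varphi\,d\mm.
\end{equation}

(b) For all $k\ge1$ and all nonnegative $\varphi\in C_0^1(\Ombar\times[0,\infty))$, the functions $\ell_k=\ln(n+k)$ and $\bb_k=\uu+\frac n{n+k}\nabla c$ satisfy
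\begin{equation}\label{wlog}
-\int_0^\infty\!\!\io\ell_k\varphi_t-\io\ln(n_0+k)\varphi(0)\ge\int_0^\infty\!\!\io\Big\{(\nabla\ell_k-\bb_k)\cdot(\varphi\nabla\ell_k-\nabla\varphi)+\frac{f(n)}{n+k}\varphi\Big\}.
\end{equation}
\end{definition}

Condition (b) is the logarithmic supersolution property of \cite{W15,DL}. In those papers it is paired with an inequality for the total mass, of which (a) is a local refinement. The pairing of a very weak subsolution with a renormalized supersolution goes back to \cite{W08}, and the use of \eqref{poh} corresponds to the symmetrization known from the planar theory \cite{SS,Pou}. Condition (b) prevents $\mm$ from acting away from singularities:

\begin{lemma}\label{lem:sink}
Let $(n,c,\uu,\mm)$ be a global generalized solution, and let $O$ be relatively open in $\Ombar\times[0,\infty)$. If $n\in L^2(O)$, then $\mm(O)=0$.
\end{lemma}
\begin{proof}
Let $\varphi\ge0$ be admissible in \eqref{wn} and supported in $O$. Set $B_k(s)=k\ln(1+\frac sk)$ and $\Gamma_k(s)=B_k(s)-\frac{ks}{s+k}$. Both functions take values in $[0,s]$, and $B_k(s)\to s$ and $\Gamma_k(s)\to0$ as $k\to\infty$. Moreover, $\frac{kn}{n+k}\nabla\ell_k=\nabla\Gamma_k(n)$. We multiply \eqref{wlog} by $k$, drop the term $k\varphi|\nabla\ell_k|^2$ and use \eqref{wc} with $\xi=\Gamma_k(n)\varphi$. This gives
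\begin{multline*}
-\int_0^\infty\!\!\io B_k(n)\varphi_t-\io B_k(n_0)\varphi(0)\\
\ge\int_0^\infty\!\!\io\Big\{B_k(n)\big(\Delta\varphi+(\uu+\nabla c)\cdot\nabla\varphi\big)-(n-c)\Gamma_k(n)\varphi+\frac{kf(n)}{n+k}\varphi\Big\}.
\end{multline*}
We let $k\to\infty$ by dominated convergence. For a.e.\ $t$, local elliptic regularity shows that $c(t)$ belongs to $W^{2,2}$ near the support of $\varphi(t)$, so $\io n\nabla c\cdot\nabla\varphi=-\QQ(\varphi;c)$ as in \eqref{poh}. Comparison with \eqref{wn} yields $\int\varphi\,d\mm\le0$. Since $\varphi$ can be chosen positive at any given point of $O$, the claim follows.
\end{proof}

Let us describe how such solutions will be found. Our argument resembles that of \cite{DL} in testing with a multiplier whose fractional order is adapted to $\gamma$. This yields slightly more than an $L^2$ bound for $\nabla c$, and the resulting strong convergence permits passing to the limit in \eqref{wlog}. In \cite{DL} the multiplier $\LL^\beta c$ is applied to the signal equation, an argument confined to two dimensions.

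We apply a power of negative order to the \emph{cell} equation instead. Our multiplier is a Neumann version of $|\cdot|^{2-a}*n$, whose kernel has the same singularity as that of $-\LL^{-(5-a)/2}$, up to a positive factor. For $a\in(0,1)$ the taxis term then has a strict sign and controls $\io|\nabla c|^2(|\cdot|^{-a}*n)$. Both endpoints fail: the value $a=0$ gives no gain over $\io|\nabla c|^2$, and at $a=1$ the sign degenerates. Taking $a$ close to $1$ covers every $\gamma>1$. The computation is related to the moment method for proving blow-up \cite{Bil,Nag}, and its two-particle form resembles the interaction Morawetz estimates of \cite{CKSTT}.

\section{Solutions of an approximate system}
From now on we fix $\Omega$, $f$, $\phi$, $n_0$ and $\uu_0$ as in Theorem~\ref{th1}. For $\eps\in(0,1)$ we choose nonnegative $n_{0\eps}\in C_0^\infty(\Omega)$ with $\io n_{0\eps}\le\io n_0+1$ and $n_{0\eps}\to n_0$ in $L^1(\Omega)$ as $\eps\to0$. Let $\mathcal A$ be the Stokes operator, and let $\mathcal P_\eps$ be the orthogonal projection of $L^2(\Omega;\R^3)$ onto the span of its eigenfunctions with eigenvalues at most $1/\eps$. We consider
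\begin{equation}\label{app}
\left\{\begin{array}{l}
n_{\eps t}+\uep\cdot\nabla\nep=\Delta\nep-\nabla\cdot(\nep\nabla\cep)+f(\nep)-\eps\nep^3,\qquad\partial_\nu\nep=0,\\
\cep=\LL^{-1}\nep,\\
\uu_{\eps t}+\mathcal A\uep=\mathcal P_\eps\big[-(\uep\cdot\nabla)\uep+\nep\nabla\phi\big],\\
\nep(0)=n_{0\eps},\qquad\uep(0)=\mathcal P_\eps\uu_0.
\end{array}\right.
\end{equation}
The third line is an ordinary differential equation in the range of $\mathcal P_\eps$.

\begin{lemma}\label{lem:app}
Problem \eqref{app} has a global solution with $\nep,\cep\ge0$ and $\nep\in C^0(\Ombar\times[0,\infty))\cap C^{2,1}(\Ombar\times(0,\infty))$. It satisfies
\begin{equation}\label{appenergy}
\frac12\frac d{dt}\|\uep\|_2^2+\|\nabla\uep\|_2^2=\io\nep\uep\cdot\nabla\phi.
\end{equation}
\end{lemma}
\begin{proof}
Extend $f$ to a $C^1$ function on $\R$. The usual contraction argument (cf.\ \cite{TW}) and parabolic regularity give a local solution, which can be continued as long as $\|\nep\|_\infty+\|\uep\|_2$ stays bounded. The first equation reads
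\[
n_{\eps t}+(\uep+\nabla\cep)\cdot\nabla\nep=\Delta\nep+\nep^2-\nep\cep+f(\nep)-\eps\nep^3.
\]
As $f(0)\ge0$, comparison gives $\nep\ge0$, and hence $\cep\ge0$. Since $s^2+\lambda-\eps s^3<0$ for large $s$, a second comparison bounds $\nep$ from above. Testing the third equation by $\uep$ gives \eqref{appenergy}, which then bounds $\uep$.
\end{proof}

We abbreviate
\[
h_\eps=\lambda-f(\nep)+\eps\nep^3\ge\mu\nep^\gamma,\qquad\ell_{k\eps}=\ln(\nep+k),\qquad\bb_{k\eps}=\uep+\frac{\nep}{\nep+k}\nabla\cep.
\]

\begin{lemma}\label{lem:test}
For $t>0$, $\xi\in C^2_N$, $\zeta\in C^1(\Ombar)$ and $k\ge1$,
\begin{align}
\io n_{\eps t}\xi&=\io\nep\Delta\xi-\QQ(\xi;\cep)+\io\nep\uep\cdot\nabla\xi+\io(\lambda-h_\eps)\xi,\label{t1}\\
\io\zeta\,\partial_t\ell_{k\eps}&=\io(\nabla\ell_{k\eps}-\bb_{k\eps})\cdot(\zeta\nabla\ell_{k\eps}-\nabla\zeta)+\io\frac{\lambda-h_\eps}{\nep+k}\zeta.\label{t2}
\end{align}
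\end{lemma}
\begin{proof}
Testing the first equation by $\xi$ and using \eqref{poh} gives \eqref{t1}. For \eqref{t2}, write it as $n_{\eps t}=\nabla\cdot[(\nep+k)(\nabla\ell_{k\eps}-\bb_{k\eps})]+\lambda-h_\eps$ and test by $\zeta/(\nep+k)$.
\end{proof}

\section{Uniform estimates}
In this section $T>0$ is arbitrary. Constants may depend on $T$, on the data and on the exponents $a$ and $p$, but not on $\eps$ or on the parameter $\delta$ introduced below. The degradation enters only through the following bound.

\begin{lemma}\label{lem:mass}
There is $C>0$ such that
\[
\sup_{t\in(0,T)}\io\nep+\int_0^T\!\!\io h_\eps+\int_0^T\!\!\io\nep^\gamma\le C\qquad\text{for all }\eps\in(0,1).
\]
\end{lemma}
\begin{proof}
By \eqref{t1} with $\xi\equiv1$, we have $\io\nep(t)+\int_0^t\io h_\eps=\io n_{0\eps}+\lambda|\Omega|t$.
\end{proof}

\subsection{A multiplier of fractional order}
Let $a\in(0,1)$ and $\varrho_\delta(x)=(|x|^2+\delta^2)^{1/2}$. We need a version of the kernel $\varrho_\delta(x-y)^{2-a}$ that satisfies the Neumann condition exactly. No convexity of $\Omega$ is required.

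\begin{lemma}\label{lem:kernel}
There are $C>0$ and symmetric nonnegative functions $K_\delta\in C^\infty(\Ombar\times\Ombar)$, $\delta\in(0,1)$, with $K_\delta(\cdot,y)\in C^2_N$ for all $y\in\Ombar$, such that for $0<\delta\le\delta'<1$,
\begin{equation}\label{K1}
K_\delta+|\nabla_xK_\delta|\le C,\qquad|D_x^2K_\delta|\le C\varrho_\delta(x-y)^{-a},\qquad|K_\delta-K_{\delta'}|\le C(\delta')^{2-a},
\end{equation}
and such that for all $\theta_0\in\R$ and $\theta\in\R^3$,
\begin{equation}\label{K2}
\frac12(\theta_0^2+|\theta|^2)\Delta_xK_\delta-\theta\cdot D_x^2K_\delta\,\theta\ge\Big(\frac{1-a}2\varrho_\delta(x-y)^{-a}-C\Big)(\theta_0^2+|\theta|^2).
\end{equation}
\end{lemma}
\begin{proof}
Let $\omega_\delta=\frac1{2-a}\varrho_\delta^{2-a}$. Then $\omega_\delta$ and $\nabla\omega_\delta$ are locally bounded, uniformly in $\delta$, and $D^2\omega_\delta=\varrho_\delta^{-a}(I-a\varrho_\delta^{-2}x\otimes x)$. Hence
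\begin{equation}\label{hess}
0\le D^2\omega_\delta\le\varrho_\delta^{-a}I,\qquad\Delta\omega_\delta\ge(3-a)\varrho_\delta^{-a}.
\end{equation}
Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. For small $d_0>0$, the reflection $x^*=x-2d(x)\nabla d(x)$ is a smooth involution of $\{|d|<2d_0\}$ with $d(x^*)=-d(x)$. On $\partial\Omega$ it is the identity, and there its Jacobian $J$ equals the orthogonal matrix $I-2\nu\otimes\nu$. Since $3-a>2$, we can decrease $d_0$ so that the smallest and largest singular values $s_-$, $s_+$ of $J$ satisfy
\begin{equation}\label{sing}
2s_+^2\le(3-a)s_-^2\qquad\text{in }\{|d|\le d_0\}.
\end{equation}
Choose $\chi\in C^\infty(\Ombar;[0,1])$ supported in $\{d\le d_0\}$ and equal to $1$ near $\partial\Omega$, and set
\[
K_\delta(x,y)=\omega_\delta(x-y)+\chi(y)\omega_\delta(x-y^*)+\chi(x)\omega_\delta(x^*-y)+\chi(x)\chi(y)\omega_\delta(x^*-y^*).
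\]
This function is symmetric and nonnegative. For fixed $y$ it has the form $F(x)+\chi(x)F(x^*)$, and the normal derivative of such a function vanishes because $J\nu=-\nu$.

If $x\in\Ombar$ and $y\in\operatorname{supp}\chi$, then $|x-y^*|\ge d(y)$, so that $|x-y|\le|x-y^*|+2d(y)\le3|x-y^*|$. If also $x\in\operatorname{supp}\chi$, then $|x-y|\le C|x^*-y^*|$, since the reflection is a Lipschitz involution of $\{|d|\le d_0\}$. This proves the first two bounds in \eqref{K1}. The third follows from $0\le\varrho_{\delta'}^{2-a}-\varrho_\delta^{2-a}\le(\delta')^{2-a}$.

It remains to prove \eqref{K2}. By \eqref{hess}, the first summand of $K_\delta$ contributes at least $\frac{1-a}2\varrho_\delta(x-y)^{-a}(\theta_0^2+|\theta|^2)$, and the contribution of the second is nonnegative. Up to a bounded error, the Hessian of each remaining summand is a nonnegative multiple of $J^THJ$, where $H=D^2\omega_\delta(x')$ with $x'=x^*-y$ or $x'=x^*-y^*$. By \eqref{hess} and \eqref{sing},
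\[
\tfrac12\operatorname{tr}(J^THJ)\ge\tfrac{3-a}2s_-^2\varrho_\delta(x')^{-a}\ge s_+^2\varrho_\delta(x')^{-a}\ge\sup_{|\theta|=1}\theta\cdot J^THJ\theta\ge0.
\]
These summands therefore contribute at least $-C(\theta_0^2+|\theta|^2)$.
\end{proof}

For $z\in L^1(\Omega)$ and $x\in\Omega$ we define
\begin{align*}
\psi_\delta[z](x)&=\io K_\delta(x,y)z(y)\,dy,&V_\delta[z](x)&=\io\varrho_\delta(x-y)^{-a}|z(y)|\,dy,\\
R[z](x)&=\io|x-y|^{-2}|z(y)|\,dy,&V[z](x)&=\io|x-y|^{-a}|z(y)|\,dy,
\end{align*}
and we write $g[w]=(w^2+|\nabla w|^2)^{1/2}$. Then $\psi_\delta[z]\in C^2_N$, and $V_\delta[z]\nearrow V[z]$ as $\delta\searrow0$. By Lemma~\ref{lem:kernel},
\begin{gather}
|\psi_\delta[z]|+|\nabla\psi_\delta[z]|\le C\|z\|_1,\qquad|D^2\psi_\delta[z]|\le CV_\delta[z]\le CV[z],\label{psi1}\\
\QQ(\psi_\delta[z];w)\ge\frac{1-a}2\io g[w]^2V_\delta[z]-C\|z\|_1\|w\|_{W^{1,2}}^2\qquad\text{if }z\ge0.\label{psi2}
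\end{gather}
Let $\MM z$ denote the Hardy--Littlewood maximal function of $z$, extended by zero. We recall that $\|\MM z\|_q\le C_q\|z\|_q$ for $q>1$.

\begin{lemma}\label{lem:pot}
There is $C>0$ such that for all $z\in L^1(\Omega)$,
\begin{gather}
g[\LL^{-1}z]\le CR[z],\qquad R[z]^{3-a}\le C(\MM z)^{2-a}V[z]\qquad\text{a.e. in }\Omega,\label{hed}\\
\io|z|V[z]\le C\|z\|_1^{2-2a}\|z\|_*^{2a}.\label{coul}
\end{gather}
\end{lemma}
\begin{proof}
The Green function of $\LL$ satisfies $|G(x,y)|+|\nabla_xG(x,y)|\le C|x-y|^{-2}$. This classical bound follows by integrating in time the Gaussian estimates for the Neumann heat kernel and its gradient (see \cite{Mora}), and it gives the first inequality.

For the second we follow Hedberg \cite{Hed}. Splitting the integral at $|x-y|=r$ shows that $R[z]\le Cr\MM z+r^{a-2}V[z]$ for every $r>0$, and we choose $r^{3-a}=V[z]/\MM z$.

In \eqref{coul} we may assume that $z$ is bounded, by monotone convergence. The potential $U(x)=\io|x-y|^{-1}|z(y)|\,dy$ satisfies
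\[
\|U\|_{W^{1,2}(\Omega)}^2\le C\int_{\R^3}|\nabla U|^2=4\pi C\io|z|U\le4\pi C\|z\|_*\|U\|_{W^{1,2}(\Omega)}.
\]
Hence $\io|z|U\le C\|z\|_*^2$. Now \eqref{coul} is H\"older's inequality for the measure $|z(x)||z(y)|\,dx\,dy$.
\end{proof}

\subsection{Estimates for \texorpdfstring{$\{\cep\}_{\eps\in(0,1)}$ and $\{\uep\}_{\eps\in(0,1)}$}{c and u}}
The signal and the fluid have to be estimated together. We first bound the weighted integral produced by the taxis term in terms of the unweighted one.

\begin{lemma}\label{lem:mor}
For each $a\in(0,1)$ there is $C>0$ such that for all $\eps\in(0,1)$,
\[
\sup_{t\in(0,T)}\|\uep\|_2^2+\int_0^T\|\nabla\uep\|_2^2+\int_0^T\!\!\io g[\cep]^2V[\nep]\le C+C\int_0^T\!\!\io g[\cep]^2.
\]
\end{lemma}
\begin{proof}
Put $\psi=\psi_\delta[\nep]\ge0$, $I=\frac12\io\nep\psi$ and $E=\io g[\cep]^2$. By Lemma~\ref{lem:mass} and \eqref{psi1}, we have $0\le I\le C$. The symmetry of $K_\delta$ gives $I'=\io n_{\eps t}\psi$, which we compute from \eqref{t1}. Using \eqref{psi1}, \eqref{psi2}, \eqref{coul}, \eqref{dual} and Lemma~\ref{lem:mass}, we estimate the four terms:
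\begin{align*}
\io\nep\Delta\psi&\le C\io\nep V[\nep]\le CE^a,&
-\QQ(\psi;\cep)&\le-\frac{1-a}2\io g[\cep]^2V_\delta[\nep]+CE,\\
\io\nep\uep\cdot\nabla\psi&\le CE^{1/2}\|\nabla\uep\|_2,&
\io(\lambda-h_\eps)\psi&\le\lambda\io\psi\le C.
\end{align*}
By \eqref{dual}, the right-hand side of \eqref{appenergy} is also at most $CE^{1/2}\|\nabla\uep\|_2$. Young's inequality therefore yields
\[
\frac d{dt}\big(I+\|\uep\|_2^2\big)+\|\nabla\uep\|_2^2+\frac{1-a}2\io g[\cep]^2V_\delta[\nep]\le C(1+E)\qquad\text{in }(0,T).
\]
We integrate in time and let $\delta\searrow0$ by monotone convergence.
\end{proof}

The weight $V[\nep]$ may be small at points where $\nabla\cep$ is large. By \eqref{hed}, however, $\MM\nep$ is large at such points, and there the degradation takes over. This leads to our main estimate.

\begin{lemma}\label{lem:main}
For each $p\in(2,\frac{4\gamma}{\gamma+1})$ there is $C>0$ such that
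\[
\int_0^T\!\!\io g[\cep]^p+\sup_{t\in(0,T)}\|\uep\|_2^2+\int_0^T\|\nabla\uep\|_2^2\le C\qquad\text{for all }\eps\in(0,1).
\]
\end{lemma}
\begin{proof}
The number $p_a=\frac{(5-a)\gamma}{2-a+\gamma}$ tends to $\frac{4\gamma}{\gamma+1}$ as $a\nearrow1$, so we can fix $a\in(0,1)$ with $p_a\ge p$. Write $g=g[\cep]$. By \eqref{hed},
\[
g^{5-a}\le C(\MM\nep)^{2-a}\,g^2V[\nep].
\]
We raise this to the power $\vartheta=\frac\gamma{2-a+\gamma}\in(0,1)$. Since $(5-a)\vartheta=p_a$ and $(2-a)\vartheta=\gamma(1-\vartheta)$, Young's inequality gives
\[
g^{p_a}\le C(\MM\nep)^\gamma+Cg^2V[\nep].
\]
As $\gamma>1$, the maximal inequality and Lemmata~\ref{lem:mass} and \ref{lem:mor} show that
\[
\int_0^T\!\!\io g^{p_a}\le C+C\int_0^T\!\!\io g^2.
\]
The left-hand side is finite for each $\eps$, and $p_a>2$. By Young's inequality it is thus bounded independently of $\eps$. The bounds for $\uep$ now follow from Lemma~\ref{lem:mor}.
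\end{proof}

\begin{lemma}\label{lem:ucomp}
The family $\{\uep\}_{\eps\in(0,1)}$ is relatively compact in $L^2(\Omega\times(0,T);\R^3)$.
\end{lemma}
\begin{proof}
The projection $\mathcal P_\eps$ is a contraction on $D(\mathcal A^2)$, and $D(\mathcal A^2)\hookrightarrow W^{1,\infty}$. Hence
\[
\|\uu_{\eps t}\|_{D(\mathcal A^2)^*}\le C\big(\|\nabla\uep\|_2+\|\uep\|_2^2+\|\nep\|_1\big),
\]
which is bounded in $L^2(0,T)$. The claim follows from Lemma~\ref{lem:main} and the Aubin--Lions lemma.
\end{proof}

\subsection{Estimates for \texorpdfstring{$\{\nep\}_{\eps\in(0,1)}$}{n}}
Once the drift is bounded in $L^2$, the logarithm of $\nep$ can be treated as in \cite{W15,DL}.

\begin{lemma}\label{lem:log}
The family $\{\ln(\nep+1)\}_{\eps\in(0,1)}$ is bounded in $L^2((0,T);W^{1,2}(\Omega))$ and relatively compact in $L^2(\Omega\times(0,T))$.
\end{lemma}
\begin{proof}
From \eqref{t2} with $\zeta\equiv1$ and $k=1$ we obtain
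\[
\frac12\int_0^T\!\!\io|\nabla\ell_{1\eps}|^2\le\io\nep(T)+\frac12\int_0^T\!\!\io|\bb_{1\eps}|^2+\int_0^T\!\!\io h_\eps.
\]
The right-hand side is bounded by Lemmata~\ref{lem:mass} and \ref{lem:main}, and $\ell_{1\eps}^2\le C\nep$. This proves the first claim. Since $W^{1,4}(\Omega)\hookrightarrow L^\infty(\Omega)$, \eqref{t2} then bounds $\partial_t\ell_{1\eps}$ in $L^1((0,T);W^{1,4}(\Omega)^*)$. Compactness follows from \cite[Corollary 4]{Sim}.
\end{proof}

\section{Global existence of a generalized solution. Proof of Theorem~\ref{th1}}
We first extract a convergent sequence and then identify the limits of the nonlinear terms.

\begin{lemma}\label{lem:conv}
There are a sequence $\eps=\eps_j\searrow0$ and functions $n,c,\uu$ satisfying \eqref{reg} and Definition~\ref{def1} such that, for all $T>0$ and $k\ge1$,
\begin{align}
\nep&\to n&&\text{a.e. and in }L^1(\Omega\times(0,T)),\label{c1}\\
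\cep&\to c&&\text{in }L^2((0,T);W^{1,2}(\Omega)),\label{c2}\\
\uep&\to\uu&&\text{in }L^2(\Omega\times(0,T))\text{ and weakly in }L^2((0,T);W^{1,2}_{0,\sigma}(\Omega)),\label{c3}\\
\ell_{k\eps}&\rightharpoonup\ell_k&&\text{in }L^2((0,T);W^{1,2}(\Omega)).\label{c4}
\end{align}
\end{lemma}
\begin{proof}
Lemmata~\ref{lem:main}, \ref{lem:ucomp} and \ref{lem:log} and a diagonal argument give \eqref{c3} and the a.e.\ convergence of $\nep$. The bound in $L^\gamma$ and Vitali's theorem complete the proof of \eqref{c1}. Since $|\nabla\ell_{k\eps}|\le|\nabla\ell_{1\eps}|$, we also obtain \eqref{c4}.

Let $c=\LL^{-1}n$. By \eqref{hed} we have $\|g[\cep-c]\|_1\le C\|\nep-n\|_1$, so $\cep\to c$ in $L^1((0,T);W^{1,1}(\Omega))$. Interpolation with the bound of Lemma~\ref{lem:main} for some $p>2$ gives \eqref{c2}. The identity \eqref{wc} passes to the limit, and \eqref{reg} follows by lower semicontinuity.
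\end{proof}

\begin{lemma}\label{lem:mixed}
We have $f(n)\in L^1_{loc}(\Ombar\times[0,\infty))$. Moreover, there is a nonnegative Radon measure $\mm$ such that along a subsequence, for all $T>0$ and $k\ge1$,
\begin{align}
\int_0^\infty\!\!\io(\lambda-h_\eps)\varphi&\to\int_0^\infty\!\!\io f(n)\varphi-\int\varphi\,d\mm&&\text{for }\varphi\in C_0^0(\Ombar\times[0,\infty)),\label{m1}\\
\frac{\lambda-h_\eps}{\nep+k}&\to\frac{f(n)}{n+k}&&\text{in }L^1(\Omega\times(0,T)),\label{m2}\\
\bb_{k\eps}&\to\bb_k&&\text{in }L^2(\Omega\times(0,T)),\label{m3}\\
\int_0^T\!\!\io\nep\uep\cdot F&\to\int_0^T\!\!\io n\uu\cdot F&&\text{whenever }F,\nabla F\in L^\infty(\Omega\times(0,T)).\label{m4}
\end{align}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mass}, a subsequence of the measures $h_\eps\,dx\,dt$ converges vaguely to some $\mathfrak h$. Since $0\le h_\eps\to\lambda-f(n)$ a.e., Fatou's lemma shows that $f(n)$ is locally integrable and that $\mm=\mathfrak h-(\lambda-f(n))\,dx\,dt$ is nonnegative. This gives \eqref{m1}.

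For any $L>0$, the function $h_\eps/(\nep+k)$ is bounded uniformly in $\eps$ on $\{\nep\le L\}$, and it is at most $h_\eps/L$ elsewhere. It is therefore uniformly integrable, and Vitali's theorem gives \eqref{m2}. Next, \eqref{m3} follows from \eqref{c1}--\eqref{c3}, because $0\le\frac{\nep}{\nep+k}\le1$. Finally, $\io\nep\uep\cdot F=\langle\cep,\uep\cdot F\rangle$. In $L^2((0,T);W^{1,2}(\Omega))$ the first factor converges strongly and the second weakly, so \eqref{m4} follows from \eqref{wc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
We take $\xi=\varphi(\cdot,t)$ in \eqref{t1} and integrate in time. By \eqref{c1}, \eqref{c2}, \eqref{m1} and \eqref{m4} we may pass to the limit, which gives \eqref{wn}. In particular, the strong convergence \eqref{c2} ensures that no defect arises in $\QQ(\varphi;\cep)$.

We treat \eqref{t2} in the same way. For $\varphi\ge0$, the term $\int_0^\infty\io\varphi|\nabla\ell_{k\eps}|^2$ is lower semicontinuous under \eqref{c4}. All other terms converge by \eqref{c4}, \eqref{m2}, \eqref{m3} and the choice of $n_{0\eps}$. This proves \eqref{wlog}.

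For $\varphi$ as in Definition~\ref{def2} we have $\mathcal P_\eps\varphi\to\varphi$ in $C^1([0,T];D(\mathcal A^2))$. Testing the third equation of \eqref{app} by $\mathcal P_\eps\varphi$ and using \eqref{c1} and \eqref{c3} thus yields \eqref{wu}. Finally, \eqref{energy} follows from \eqref{appenergy} by \eqref{c3}, lower semicontinuity and \eqref{m4} with $F=\nabla\phi$.
\end{proof}

\section{Weak-strong uniqueness}
Let $(n,c,\uu,\mm)$ be any generalized solution and let $(\bar n,\bar c,\bar\uu)$ be as in Theorem~\ref{th2}. Constants may now depend on both. We use a relative entropy, as Fischer \cite{Fis} did for renormalized solutions of reaction-diffusion systems. Since only \eqref{wlog} is available, the entropy is built from $\ln(n+1)$. It does not control the difference of the signal gradients, for which we return to the multiplier of Lemma~\ref{lem:kernel}.

Set
\[
z=n-\bar n,\quad w=c-\bar c,\quad\vv=\uu-\bar\uu,\quad N=n+1,\quad\bar N=\bar n+1,\quad\rho=\ln\frac N{\bar N}.
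\]
Testing \eqref{wc} by $\LL^{-1}\zeta$ for smooth $\zeta$ shows that $w=\LL^{-1}z$. We fix $L\ge2\sup\bar N$ such that $f(s)\le-\frac\mu2s^\gamma$ for $s\ge L$, and we split $|z|=z_1+z_2$ with $z_1=|z|\mathbf 1_{\{n\le L\}}$ and $z_2=z\mathbf 1_{\{n>L\}}$. We shall work with
\begin{gather*}
m=\|z\|_1,\qquad H=\io(z-\bar N\rho),\qquad Y=H+\|\vv\|_2^2,\qquad E=\|w\|_{W^{1,2}}^2,\\
D=\int_{\{n>L\}}|f(n)|+\|\nabla\vv\|_2^2,\qquad\mm_t=\mm(\Ombar\times[0,t]),\qquad X(t)=Y(t)+\mm_t+\int_0^tD.
\end{gather*}
The integrand of $H$ equals $\bar N(e^\rho-1-\rho)$. It is comparable to $z^2$ on $\{n\le L\}$ and to $z$ on $\{n>L\}$. Since $m$ is bounded, $z_-\le z_1$ and $|z|=z+2z_-$, it follows that
\begin{equation}\label{H}
\|z_1\|_2^2+\|z_2\|_1+m^2\le CH,\qquad\|z\|_*^2\le C(E+H).
\end{equation}

\begin{lemma}\label{lem:rel}
There is $C_1>0$ such that $X(t)\le C_1\int_0^t(Y+E)$ for a.e.\ $t\in(0,T)$.
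\end{lemma}
\begin{proof}
Let $\bb=\bb_1$ and $\bar\bb=\bar\uu+\frac{\bar n}{\bar N}\nabla\bar c$. We use \eqref{wn} with $\varphi=1$ and \eqref{wlog} with $k=1$ and $\varphi=\bar N$, in both cases multiplied by cut-off functions approximating $\mathbf 1_{[0,t]}$. The classical solution satisfies
\[
\io\bar N_t\rho=-\io(\nabla\bar N-\bar N\bar\bb)\cdot\nabla\rho+\io f(\bar n)\rho,\qquad\frac d{dt}\io\bar N\ln\bar N=\io\bar N_t\ln\bar N+\io f(\bar n).
\]
As $\bar N\nabla\ell_1-\nabla\bar N=\bar N\nabla\rho$, we obtain for a.e.\ $t$ that
\begin{align*}
\io z(t)+\mm_t&=\int_0^t\!\!\io\big(f(n)-f(\bar n)\big),\\
\io(\bar N\rho)(t)&\ge\int_0^t\!\!\io\Big\{\bar N|\nabla\rho|^2-\bar N(\bb-\bar\bb)\cdot\nabla\rho+f(n)e^{-\rho}+f(\bar n)(\rho-1)\Big\}.
\end{align*}
Subtraction and Young's inequality give
\[
H(t)+\mm_t\le\int_0^t\!\!\io\Big\{\frac14\bar N|\bb-\bar\bb|^2+S\Big\},\qquad S=f(n)(1-e^{-\rho})-f(\bar n)\rho.
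\]
On $\{n\le L\}$ we have $S=(f(n)-f(\bar n))(1-e^{-\rho})+f(\bar n)(1-e^{-\rho}-\rho)\le Cz^2$. On $\{n>L\}$ we have $e^{-\rho}\le\frac12$ and $0\le\rho\le z$, so $S\le-\frac12|f(n)|+Cz$. Moreover, $|\bb-\bar\bb|\le|\vv|+|\nabla w|+C\min\{|z|,1\}$. By \eqref{H}, therefore,
\[
H(t)+\mm_t+\frac12\int_0^t\!\!\int_{\{n>L\}}|f(n)|\le C\int_0^t(Y+E).
\]

By \eqref{dual}, the force $n\nabla\phi$ lies in $L^2((0,T);W^{-1,2}(\Omega))$, so Serrin's classical argument \cite{Ser} applies to the fluid. We test \eqref{wu} by $\bar\uu$ and the equation for $\bar\uu$ by $\uu$, and we combine the results with \eqref{energy} and the energy identity for $\bar\uu$. This gives
\[
\frac12\|\vv(t)\|_2^2+\int_0^t\|\nabla\vv\|_2^2\le\int_0^t\!\!\io|\nabla\bar\uu||\vv|^2+\int_0^t\langle w,\vv\cdot\nabla\phi\rangle\qquad\text{for a.e. }t.
\]
Since $|\langle w,\vv\cdot\nabla\phi\rangle|\le\frac12\|\nabla\vv\|_2^2+CE$, the lemma follows.
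\end{proof}

To control $E$, we fix $a\in(0,1)$ so close to $1$ that $q=\frac{2(2-a)}{3-a}\le\gamma$. Note that $q>1$. We put $W=\io g[w]^2V[z]$.

\begin{lemma}\label{lem:E}
There is $C>0$ such that $E\le\Lambda W+C\Lambda^{-\frac2{3-a}}D+CH$ a.e.\ in $(0,T)$ for all $\Lambda\ge1$.
\end{lemma}
\begin{proof}
Where $V[z]\ge1/\Lambda$, we have $g[w]^2\le\Lambda g[w]^2V[z]$. Elsewhere $V[z_2]<1/\Lambda$, and \eqref{hed} gives
\[
g[w]^2\le CR[z_1]^2+CR[z_2]^2\le CR[z_1]^2+C\Lambda^{-\frac2{3-a}}(\MM z_2)^q.
\]
It remains to observe that $\|R[z_1]\|_2^2\le C\|z_1\|_2^2\le CH$ and $\io(\MM z_2)^q\le C\int_{\{n>L\}}n^\gamma\le CD$.
\end{proof}

\begin{lemma}\label{lem:small}
For every $\eta>0$ there are $m_*\in(0,1)$ and $C>0$ with the following property. If $t_0\le T$ and $m\le m_*$ a.e.\ in $(0,t_0)$, then
\[
\int_0^tE\le\eta X(t)+C\int_0^tY\qquad\text{for a.e. }t\in(0,t_0).
\]
\end{lemma}
\begin{proof}
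For $0<\delta<\delta'<1$ let $\psi[z]=\psi_\delta[z]-\psi_{\delta'}[z]$. In this proof $C$ does not depend on $\delta$, $\delta'$ or $m_*$. The bounds \eqref{psi1} hold for $\psi[z]$, with $V[z]$ as the bound for the Hessian, and \eqref{K1} gives in addition $|\psi[z]|\le C(\delta')^{2-a}m$.

\emph{Step 1: testing the difference of the equations.} For $\xi\in C^2_N$ define
\[
\mathcal F(\xi)=\io z\Delta\xi-2\QQ(\xi;w,\bar c)+\io(z\vv+z\bar\uu+\bar n\vv)\cdot\nabla\xi+\io\big(f(n)-f(\bar n)\big)\xi.
\]
Extend all differences by zero to $t<0$. As the initial data agree, \eqref{wn} shows that
\[
\frac d{dt}\io z\xi=\mathcal F(\xi)-\QQ(\xi;w)-\int_{\Ombar}\xi\,d\mm
\]
in the sense of distributions on $(-\infty,T)$. We convolve this identity in time with a nonnegative mollifier supported in $(0,\tau)$. The mollified function $z^\tau$ belongs to $C^1([0,T);L^1(\Omega))$ and satisfies $z^\tau(0)=0$ and $\|z^\tau\|_1\le m_*$ in $(0,t_0)$. We may therefore take $\xi=\psi[z^\tau(t)]$, which turns the left-hand side into $\frac12\frac d{dt}\io z^\tau\psi[z^\tau]$.

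After integration over $(0,t)$, the term involving $\mm$ is at most $Cm_*\mm_t$ in modulus. In the other terms, $\xi$ and its derivatives are multiplied by functions that converge in $L^1(\Omega\times(0,t))$ as $\tau\to0$. Since the kernel is smooth, $\psi[z^\tau]\to\psi[z]$ in $C^2(\Ombar)$, boundedly and for a.e.\ time. Hence, for a.e.\ $t<t_0$,
\begin{equation}\label{s1}
\int_0^t\QQ(\psi[z];w)\le C(\delta')^{2-a}m(t)^2+Cm_*\mm_t+\int_0^t\mathcal F(\psi[z]).
\end{equation}

\emph{Step 2: estimating the terms.} We write $\psi[z]=\psi_\delta[|z|]-2\psi_\delta[z_-]-\psi_{\delta'}[z]$. Since $z_-\le\bar n$, we have $\|V[z_-]\|_\infty\le C\|z_-\|_2\le Cm^{1/2}$. Also, $V_{\delta'}[z]\le(\delta')^{-a}m$. Thus \eqref{psi1} and \eqref{psi2} give
\[
\QQ(\psi[z];w)\ge\frac{1-a}2\io g[w]^2V_\delta[z]-C(\delta')^{-a}m_*^{1/2}E.
\]
For the terms of $\mathcal F$ we use \eqref{psi1}, \eqref{coul}, \eqref{H} and the bound $\|V[z]\|_2\le Cm$:
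\begin{align*}
\io z\Delta\psi[z]&\le Cm^{2-2a}\|z\|_*^{2a}\le CH^{1-a}(E+H)^a,\\
|\QQ(\psi[z];w,\bar c)|&\le CE^{1/2}m\le CE^{1/2}H^{1/2},\\
\io(z\vv+z\bar\uu+\bar n\vv)\cdot\nabla\psi[z]&\le Cm\big(\|z\|_*\|\nabla\vv\|_2+m+\|\vv\|_2\big)\le Cm_*(E+D)+CY,\\
\io\big(f(n)-f(\bar n)\big)\psi[z]&\le Cm(D+m)\le Cm_*D+CH.
\end{align*}
We insert these bounds into \eqref{s1}, apply Young's inequality and let $\delta\searrow0$ along a sequence. For every $\vartheta>0$ we obtain $C_\vartheta>0$ such that
\[
\int_0^tW\le C\big((\delta')^{2-a}+m_*\big)X(t)+\big(\vartheta+C(\delta')^{-a}m_*^{1/2}\big)\int_0^tE+C_\vartheta\int_0^tY.
\]

\emph{Step 3: choice of the parameters.} Together with Lemma~\ref{lem:E}, this gives
\begin{align*}
\int_0^tE\le{}&C\Big(\Lambda^{-\frac2{3-a}}+\Lambda(\delta')^{2-a}+\Lambda m_*\Big)X(t)\\
&+\Lambda\big(\vartheta+C(\delta')^{-a}m_*^{1/2}\big)\int_0^tE+(\Lambda C_\vartheta+C)\int_0^tY.
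\end{align*}
We first choose $\Lambda$ large, then $\delta'$ and $\vartheta$ small, and finally $m_*$ small, so that the first coefficient is at most $\frac\eta2$ and the second at most $\frac12$. Since $\int_0^tE$ is finite, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $m_*$ be given by Lemma~\ref{lem:small} for $\eta=\frac1{2C_1}$. Let $t_*\in[0,T]$ be maximal such that $X=0$ a.e.\ in $(0,t_*)$, and suppose that $t_*<T$. In $(0,t_*)$ we have $z=0$, and hence $Y=E=0$. By \eqref{H} and Lemma~\ref{lem:rel},
\[
m(t)^2\le C\int_{t_*}^t(Y+E)\qquad\text{for a.e. }t\in(t_*,T).
\]
Since $Y+E$ is integrable, there is $t_0>t_*$ such that $m\le m_*$ a.e.\ in $(0,t_0)$. Lemmata~\ref{lem:rel} and \ref{lem:small} now yield
\[
X(t)\le\frac12X(t)+C\int_0^tX\qquad\text{for a.e. }t\in(0,t_0).
\]
By Gronwall's lemma, $X=0$ a.e.\ in $(0,t_0)$, which contradicts the choice of $t_*$. Thus $X=0$ a.e.\ in $(0,T)$, and all assertions follow.
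\end{proof}

\end{document}
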